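\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\MR}{\mathbb{R}}

\begin{document}

\begin{titlepage}
\begin{center}
\vskip 1cm
{\LARGE\bf The M-theory Chern-Simons term\\[0.25cm] on K3 with dynamical moduli}
\vskip 1.5cm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The M-theory coupling $A\wedge X_8$ and its type IIA descendant have been compared with the heterotic string by reducing them on a K3 surface with frozen moduli. That comparison does not see the $\tr R^4$ term in $X_8$. We perform the reduction with the moduli as arbitrary functions of spacetime. At four-derivative order $X_8$ factorizes pointwise, and its integral over K3 can be found without knowing the K3 metric. It equals $\frac12[p_1(\omega)-p_1(Q)]$, where $\omega$ is the spacetime spin connection and $Q$ is a composite connection on the moduli space. In M-theory, $Q$ is the $SO(3)$ connection of the 57 moduli. In type IIA, the torsionful completion of the coupling gives the $SO(4)$ connection of all 80 moduli.

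We also derive the scalar and gravitational couplings of the heterotic string on a torus that are linear in the three-form field strength, with all Wilson lines included. They agree exactly with the K3 results under duality. Conversely, we show that this duality fixes both coefficients of the M-theory Chern-Simons term. Finally, a closed form for the circle reduction replaces the 91 known type IIA couplings by 18 terms, and extends the six-dimensional test with two RR vectors to 58 dynamical moduli.
\end{abstract}
\end{titlepage}

\section{Introduction}

The first correction to eleven-dimensional supergravity appears at order $\ell_p^6$. Its only term linear in the three-form $A$ is the Chern-Simons coupling $A\wedge X_8$, where $X_8$ is a combination of $\tr R^4$ and $(\tr R^2)^2$ \cite{VW,DLM}. On a circle it gives a one-loop coupling of type IIA theory. On K3 it should give the gravitational term in the Bianchi identity of the heterotic string, because M-theory on K3 is dual to the heterotic string on $T^3$, and type IIA on K3 to the heterotic string on $T^4$ \cite{HT,Witten}.

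This relation has been tested in increasing detail. The Lorentz Chern-Simons term was matched in \cite{DLM}. Liu and Minasian proposed the completion of the type IIA coupling by connections with torsion, and tested it in the sector of the six-dimensional metric, $B$-field and dilaton \cite{LM}. Garousi reduced the M-theory term on a circle by computer, found 91 gauge-invariant couplings involving RR fields, and extended the duality test to two of the six-dimensional vectors \cite{G1}. A five-dimensional version followed in \cite{G2}. Recently Bobev and Gautason determined the full eight-derivative action of M-theory \cite{BG}. Their K3 tests concern the two-derivative action, the coupling of the Weyl tensor to the vectors, and the quartic vector couplings.

In the reductions of the Chern-Simons term just mentioned, the internal space is a fixed K3 surface. On a direct product, $\tr R^4$ has no component with four legs in spacetime and four on K3, so only the coefficient of $(\tr R^2)^2$ is tested. The scalar couplings are also missed, although the heterotic string makes a sharp prediction for them. On a torus, its three-form field strength contains the Chern-Simons form of a composite connection built from the moduli \cite{EHS,JL}; see also \cite{BFMN,Ortin}. To obtain this term from M-theory one must integrate $X_8$ over a K3 surface whose metric varies from point to point in spacetime. To our knowledge this has not been done.

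In this work we carry out the integration. For any family of smooth Ricci-flat K3 metrics, we find at four-derivative order
\begin{equation}
\int_{K3}X_8=\frac12\big[p_1(\omega)-p_1(Q)\big]. \label{main}
\end{equation}
This is an equality of differential forms on spacetime. Here $Q$ is the composite $SO(3)$ connection of $O(3,19)/O(3)\times O(19)$. For the type IIA coupling of \cite{LM}, we show that the 22 moduli of the $B$-field enter so as to replace $Q$ by the $SO(4)$ connection of $O(4,20)/O(4)\times O(20)$. A direct heterotic calculation reproduces both results, including their normalization. We then prove a converse: no other combination of $\tr R^4$ and $(\tr R^2)^2$ is compatible with the duality. The polynomial $X_8$ is of course known from anomalies, amplitudes and supersymmetry \cite{VW,DLM,BG}. The new point is that it also follows from the duality alone.

Several ingredients come from earlier work. The factorization of $X_8$ under $SU(2)\times SU(2)$ was used by Ohmori, Shimizu, Tachikawa and Yonekura for anomaly inflow on ALE spaces with a background R-symmetry bundle \cite{OSTY}. A related one-loop term on Calabi-Yau threefolds was discussed in \cite{APP}. The natural connection on a K3 fibration was studied in \cite{GYZ,Don,Li}, and our derivative counting is the adiabatic limit of \cite{BF}. Characteristic classes of K3 families were computed in \cite{GK,GKT}.

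The paper is organized as follows. Section 2 gives the circle reduction in closed form. In Section 3, we reduce the M-theory and type IIA couplings on K3 (Subsection 3.1), reduce the heterotic action on a torus (Subsection 3.2), compare them (Subsection 3.3), and prove the converse (Subsection 3.4). Section 4 contains our conclusions.

\section{Reduction of M-theory on a circle}

We first fix our conventions. Wedge products are implicit in matrix expressions, and traces are in the vector representation. The Chern-Simons term is
\begin{equation}
S_{CS}=T_2\int A\wedge X_8,\qquad
X_8=\frac{p_1^2-4p_2}{192}=\frac{\tr R^4-\frac14(\tr R^2)^2}{192(2\pi)^4}, \label{SCS}
\end{equation}
where $T_2=2\pi/(2\pi\ell_p)^3$ is the membrane tension. Its overall sign depends on the choice of orientation and plays no role below. For a connection $a$ we write $\CS(a)=\tr(a\,da+\frac23a^3)$, so that $p_1(a)=-d\CS(a)/8\pi^2$. For any matrix-valued one-form $s$, expanding in $s$ gives
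\begin{equation}
\tfrac12\big[\CS(a+s)+\CS(a-s)\big]=\CS(a)+\tr(s\,D_as). \label{even}
\end{equation}
If $a$ is block diagonal and $s$ is off-diagonal, the two terms on the left are equal. We also use the fact that the Pontryagin forms of the Levi-Civita connection are pointwise invariant under Weyl rescalings \cite{CS}.

The Kaluza-Klein (KK) ansatz can be written as
\begin{equation}
ds_{11}^2=e^{4\Phi/3}\big(\tilde G_{\mu\nu}dx^\mu dx^\nu+\eta^2\big),\qquad
dA=\bar F+H\wedge\eta ,
\end{equation}
with $\tilde G=e^{-2\Phi}G$ and $\eta=dy+C^{(1)}$. Here $G$ is the string-frame metric, $H=dB$, $F=dC^{(1)}$ and $\bar F=dC^{(3)}+C^{(1)}\wedge H$. By Weyl invariance we may drop the overall factor, so the dilaton enters only through $\tilde G$. This reduces the problem to a circle of constant radius, a case treated with differential forms in \cite{LM}.

Let $\tilde e^\alpha$, $\tilde\omega$ and $\tilde R$ be the frame, connection and curvature of $\tilde G$. In this frame define
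\begin{equation}
f_\alpha=\tfrac12F_{\alpha\beta}\tilde e^\beta,\quad \psi=Df,\quad u=f^T\psi,\quad
\sigma_{\alpha\beta}=-\tfrac12F_{\alpha\beta},\quad \rho=\tilde R-ff^T .
\end{equation}
The eleven-dimensional connection is $\varpi+\eta\sigma$, with $\varpi_{\alpha\beta}=\tilde\omega_{\alpha\beta}$ and $\varpi_{y\alpha}=f_\alpha$. The curvature $\cR$ of $\varpi$ has blocks $\cR_{\alpha\beta}=\rho_{\alpha\beta}$ and $\cR_{y\alpha}=\psi_\alpha$. The full curvature is $\hat R=\cR+F\sigma-\eta\,D_\varpi\sigma$.

For an invariant polynomial $I$ of degree $n$, define a polynomial $\cW(s)$ by
\begin{equation}
I(\cR+s\sigma)=I(\cR)+s\,\cW(s). \label{Wdef}
\end{equation}
The Bianchi identity gives $d\cW(s)=nI\big(D_\varpi\sigma,(\cR+s\sigma)^{n-1}\big)$. Since $F$ is closed, we may set $s=F$. With $\cW=\cW(F)$ we obtain
\begin{equation}
I(\hat R)=I(\cR)+F\,\cW-\eta\, d\cW=I(\tilde R)+d\big(\cT+\eta\,\cW\big),
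\end{equation}
where $\cT$ is the transgression form, $d\cT=I(\cR)-I(\tilde R)$. Weyl invariance gives $I(\tilde R)=I(R)$. One integration by parts then yields
\begin{equation}
\int A\wedge I(\hat R)=\oint dy\int\big[B\wedge I(R)-H\wedge\cT+\bar F\wedge\cW\big]. \label{circle}
\end{equation}

It remains to evaluate $\cT$ and $\cW$. Using $f^Tf=0$ and $du=\psi^T\psi-f^T\tilde Rf$, we have
\begin{align}
\tr\cR^2&=\tr\rho^2-2\psi^T\psi=\tr\tilde R^2-2\,du, \label{trR2}\\
\tr\cR^4&=\tr\rho^4-4\psi^T\rho^2\psi+2(\psi^T\psi)^2 . \label{trR4}
\end{align}
For $I=\tr R^2$ this gives
\begin{equation}
\cT_3=-2u,\qquad \cW_2=2\tr(\sigma\rho)+F\tr\sigma^2 . \label{TW2}
\end{equation}
For $\tr R^4$, the transgression along the path $f\to tf$ is
\[
8\int_0^1dt\,\big[-t\,f^T\tilde R^2\psi+t^3u\,(f^T\tilde Rf+\psi^T\psi)\big].
\]
By (\ref{trR2}), the transgression of $-\frac14(\tr R^2)^2$ is $u\,(\tr\tilde R^2-du)$. The form $\cW$ follows by shifting $\rho\to\rho+s\sigma$ in the expressions above. For $I=\tr R^4-\frac14(\tr R^2)^2$ we therefore find
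\begin{align}
\cT_7={}&-4f^T\tilde R^2\psi+u\,\big(\tr\tilde R^2+3f^T\tilde Rf+\psi^T\psi\big), \label{T7}\\
\cW_6={}&4\tr(\sigma\rho^3)-\tr(\sigma\rho)\tr\rho^2-8\psi^T\sigma\rho\psi+2\psi^T\psi\tr(\sigma\rho)\nonumber\\
&+F\big[4\tr(\sigma^2\rho^2)+2\tr(\sigma\rho\sigma\rho)-(\tr\sigma\rho)^2-\tfrac12\tr\sigma^2\tr\rho^2-4\psi^T\sigma^2\psi+\psi^T\psi\tr\sigma^2\big]\nonumber\\
&+F^2\big[4\tr(\sigma^3\rho)-\tr\sigma^2\tr(\sigma\rho)\big]+F^3\big[\tr\sigma^4-\tfrac14(\tr\sigma^2)^2\big]. \label{W6}
\end{align}
The type IIA action is (\ref{circle}) multiplied by $T_2/192(2\pi)^4$, and $T_2\oint dy=T_1=1/2\pi\ell_s^2$ is the string tension.

The 18 terms in (\ref{T7}) and (\ref{W6}) take the place of the 91 couplings of \cite{G1}. The two forms are reductions of the same action and can differ by total derivatives, so we have not compared them term by term. We did check the coefficients of the three terms proportional to $u$, of $\tr(\sigma\tilde R)\tr\tilde R^2$, and of the two $F^3$ terms. They agree with \cite{G1}.

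\section{Reduction on K3 and S-duality}

M-theory on K3 has 57 scalars besides the volume. They specify a positive three-plane in $H^2(K3,\MR)=\MR^{3,19}$. Type IIA on K3 has 80 scalars besides the dilaton. They specify a positive four-plane in $H^{*}(K3,\MR)=\MR^{4,20}$ \cite{AM}. The duality identifies these planes with the positive $d$-plane in $\MR^{d,d+16}$ that labels the heterotic vacua on $T^d$, for $d=3,4$. In each case an orthonormal frame $E_A$ of the plane defines the composite $SO(d)$ connection $\langle E_A,dE_B\rangle$.

We compare the four-derivative couplings that are linear in the field strength of the spacetime three-form or two-form. We keep the metric and all scalars. The vectors are set to zero until Subsection 3.3, where two of them are restored. The K3 surface is assumed to be smooth.

\subsection{M-theory and type IIA reduction on K3}

For type IIA we take as input the NS-NS coupling of \cite{LM},
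\begin{equation}
S_{IIA}=\frac{T_1}{2}\int B\wedge\big[X_8(\hat\omega_+)+X_8(\hat\omega_-)\big],\qquad
\hat\omega_\pm^{AB}=\hat\omega^{AB}\pm\tfrac12H_M{}^{AB}dx^M . \label{LMterm}
\end{equation}
Its part linear in $B$ is the first term of (\ref{circle}). The higher powers of $H$ were proposed in \cite{LM} on the basis of five-point amplitudes and dualities. We treat (\ref{SCS}) and (\ref{LMterm}) together. Spacetime has dimension $D=7$ or $D=6$, and the torsion is absent for $D=7$.

Let $g_{mn}(x,y)$ be a Ricci-flat K3 metric for each spacetime point $x$, with volume $\cV(x)$. Let $b(x)\in H^2(K3,\MR)$ be the class of the internal $B$-field. The ansatz is
\begin{equation}
ds^2=G_{\mu\nu}(x)dx^\mu dx^\nu+g_{mn}\theta^m\theta^n,\qquad
H=dB_{(6)}+dx^\mu\wedge\beta_\mu+\cdots, \label{ansatz}
\end{equation}
with $\theta^m=dy^m+N_\mu^mdx^\mu$. The two-form $\beta_\mu$ is the harmonic representative of $\partial_\mu b$ on K3. The dots are the terms required by $dH=0$, which have two or three spacetime legs and as many spacetime derivatives. The compensator $N_\mu$ is fixed by
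\begin{equation}
\nabla^mk_{\mu mn}=0,\qquad k_{\mu mn}=\tfrac12\big(\partial_\mu g_{mn}-\nabla_mN_{\mu n}-\nabla_nN_{\mu m}\big). \label{gauge}
\end{equation}
This elliptic equation has a unique solution, since K3 has no Killing vectors.

The tensor $k_\mu$ solves the linearized Einstein equation on K3. With (\ref{gauge}), this reads $\Delta_Lk_{\mu mn}=\nabla_m\nabla_n\tr k_\mu$, where $\Delta_L$ is the Lichnerowicz Laplacian. Its trace says that $\tr k_\mu$ is harmonic. Hence
\begin{equation}
\nabla_m\tr k_\mu=0,\qquad \Delta_Lk_\mu=0 . \label{Lich}
\end{equation}
At first order in spacetime derivatives, the mixed components of the field equations are $\nabla^nk_{\mu nm}=\nabla_m\tr k_\mu$ and $\nabla^n\beta_{\mu nm}=0$. Both are satisfied, so the massive KK modes are sourced only at second order.

\medskip
\noindent{\it Derivative counting.} Call the excess of a differential form its number of spacetime derivatives minus its number of $dx^\mu$ legs. The excess adds under products, and the exterior derivative does not lower it. Let $V$ be the tangent bundle along the fibres, and let $\nabla^V$ be the projection of the Levi-Civita connection to $V$. The part of $\hat\omega_\pm$ with zero excess is block diagonal:
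\begin{equation}
\hat\omega^0_\pm=\omega_\pm\oplus\nabla^V_\pm,\qquad \nabla^V_\pm=\nabla^V\pm\tfrac12\beta_\mu dx^\mu . \label{split}
\end{equation}
Here $\omega_\pm$ is the spin connection of $G_{\mu\nu}$ with torsion $dB_{(6)}$.

To see this, note that the off-diagonal blocks contain $k_\mu$ or $\beta_\mu$ times a fibre leg, and two-derivative terms times one spacetime leg. They have excess one. The remaining terms in the spacetime block have excess two. Massive modes, being of second order, also contribute only terms of positive excess.

It follows that $X_8(\hat\omega_\pm)-X_8(\hat\omega^0_\pm)$ is the derivative of a covariant form of positive excess. The part of $A$ or $B$ that lies along spacetime multiplies the component of $X_8$ with four spacetime legs. All other parts, including the 22 vectors of M-theory, multiply components with at least five spacetime legs, and so with at least five derivatives. The complete four-derivative result is therefore obtained by integrating $X_8(\hat\omega_\pm^0)$ over the fibre.

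\medskip
\noindent{\it The connection on self-dual forms.} Orient K3 so that the hyperk\"ahler forms $J^i$ are self-dual. As matrices they obey $J^iJ^j=-\delta^{ij}+\epsilon^{ijk}J^k$. The classes $v^i=[J^i]/\sqrt{2\cV}$ are an orthonormal frame of the positive three-plane, and the composite $SO(3)$ connection is
\begin{equation}
Q^{ij}=\langle v^i,dv^j\rangle .
\end{equation}
We claim that the connection induced by $\nabla^V$ on the bundle $\Lambda^+$ of self-dual two-forms is the pullback of $Q$.

Along the fibre the $J^i$ are parallel. Along the horizontal vector $\partial_\mu-N^m_\mu\partial_m$ one has
\begin{equation}
\nabla^V_\mu J^i=(\partial_\mu-\mathcal L_{N_\mu})J^i-(k_\mu J^i+J^ik_\mu). \label{nablaJ}
\end{equation}
The first term on the right is a closed two-form on the fibre. For the second, use the isomorphism between traceless symmetric tensors and $\Lambda^-\otimes\Lambda^+$ to write $k_\mu=\frac14\tr k_\mu+\alpha^j_\mu J^j$, with $\alpha^j_\mu$ anti-self-dual. Then
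\begin{equation}
k_\mu J^i+J^ik_\mu=\tfrac12(\tr k_\mu)J^i-2\alpha^i_\mu .
\end{equation}
The operator $\Delta_L$ commutes with contraction by the parallel forms $J^i$, and on two-forms it is the Hodge Laplacian. By (\ref{Lich}), each $\alpha^i_\mu$ is harmonic and $\tr k_\mu$ is constant on the fibre. Thus the right-hand side of (\ref{nablaJ}) is closed.

The left-hand side equals $J^jq^{ji}_\mu$ for some antisymmetric matrix $q_\mu(x,y)$, because $\nabla^V$ preserves the metric and the orientation. A closed self-dual form on K3 is harmonic, and is therefore a constant combination of the $J^j$. Hence $q_\mu$ does not depend on $y$. Now take the cohomology class of (\ref{nablaJ}) and pair it with $v^j$. Using $\tr k_\mu=\partial_\mu\ln\cV$, we find $q^{ji}_\mu=Q^{ji}_\mu$, as claimed.

The torsion in (\ref{split}) acts on two-forms by a commutator, so only the self-dual part of $\beta_\mu$ acts on $\Lambda^+$. Since $\beta_\mu$ is harmonic, this part is $\xi^i_\mu J^i$ with
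\begin{equation}
\xi^i=\frac{\langle v^i,db\rangle}{\sqrt{2\cV}} ,
\end{equation}
which is again independent of $y$. From $\frac12[J^k,J^j]=-\epsilon^{ijk}J^i$, we conclude that $\nabla^V_\pm$ induces on $\Lambda^+$ the pullback of the spacetime connection
\begin{equation}
Q_\pm^{ij}=Q^{ij}\mp\epsilon^{ijk}\xi^k . \label{Qpm}
\end{equation}

\medskip
\noindent{\it Factorization.} If the curvature of an $SO(4)$ connection has Chern roots $\pm x_1,\pm x_2$, then $p_1(\Lambda^\pm)=(x_1\pm x_2)^2$. As identities of invariant polynomials, and hence of forms,
\begin{equation}
2p_1(V)=p_1(\Lambda^+)+p_1(\Lambda^-),\qquad p_1(V)^2-4p_2(V)=p_1(\Lambda^+)\,p_1(\Lambda^-).
\end{equation}
Write $t_i=p_i(\omega_\pm)$. The connection (\ref{split}) has $p_1=t_1+p_1(V)$ and $p_2=t_2+t_1p_1(V)+p_2(V)$, so
\begin{equation}
192X_8(\hat\omega_\pm^0)=t_1^2-4t_2-t_1p_1(\Lambda^+)-\big[t_1-p_1(\Lambda^+)\big]p_1(\Lambda^-).
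\end{equation}
We have just shown that $p_1(\Lambda^+)=p_1(Q_\pm)$ is a form on spacetime. The first three terms are then eight-forms on a space of dimension at most seven, and they vanish. We are left with
\begin{equation}
X_8(\hat\omega^0_\pm)=-\frac1{192}\big[p_1(\omega_\pm)-p_1(Q_\pm)\big]\wedge p_1(\Lambda^-). \label{factor}
\end{equation}
All dependence on the K3 metric beyond its periods is in the last factor. Its integral over the fibre is topological:
\[
\int_{K3}p_1(\Lambda^-)=\int_{K3}(p_1-2e)=-48-48=-96 .
\]
Therefore
\begin{equation}
\int_{K3}X_8(\hat\omega^0_\pm)=Z_4(\omega_\pm,Q_\pm),\qquad Z_4(\omega,Q)\equiv\tfrac12\big[p_1(\omega)-p_1(Q)\big]. \label{Z4}
\end{equation}

For M-theory this is (\ref{main}). There is no other eight-derivative coupling linear in $A$ \cite{G1,BG}. The complete four-derivative action linear in the seven-dimensional three-form at order $\ell_p^6$ is thus
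\begin{equation}
S_{7D}=T_2\int A\wedge Z_4(\omega,Q). \label{S7}
\end{equation}

For type IIA we must combine $Q_+$ and $Q_-$. The pairing on $H^0\oplus H^2\oplus H^4$ is
\[
\langle(r,c,s),(r',c',s')\rangle=\langle c,c'\rangle-rs'-r's .
\]
With lengths measured in units of $2\pi\ell_s$, the positive four-plane has the orthonormal frame \cite{AM,NW}
\begin{equation}
E_i=e^b\wedge(0,v^i,0),\qquad E_0=\frac{e^b\wedge(1,0,-\cV)}{\sqrt{2\cV}} .
\end{equation}
Multiplication by $e^b$ is an isometry, and $e^{-b}d\,e^b=db$. The composite $SO(4)$ connection $\cQ_{AB}=\langle E_A,dE_B\rangle$ is therefore
\begin{equation}
\cQ_{ij}=Q^{ij},\qquad \cQ_{i0}=\xi^i .
\end{equation}
Applying (\ref{even}) to $Q_\pm$, and then to $\cQ$, gives
\begin{equation}
\tfrac12\big[\CS(Q_+)+\CS(Q_-)\big]=\CS(Q)-2\,\xi^i\wedge D\xi^i=\CS(\cQ). \label{QQ}
\end{equation}
The four-derivative reduction of (\ref{LMterm}) is thus
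\begin{equation}
S_{6D}=\frac{T_1}{2}\int B\wedge\Big[\tfrac12p_1(\omega_+)+\tfrac12p_1(\omega_-)-p_1(\cQ)\Big]. \label{S6}
\end{equation}
The first two terms do not involve the moduli, and are those of \cite{LM}. The last term contains all 80 moduli. It is invariant under $O(4,20)$, although the metric and $B$-field moduli entered the calculation in very different ways. At linear order in the six-dimensional $B$-field, (\ref{S6}) is $T_1\int B\wedge Z_4(\omega,\cQ)$.

\subsection{Heterotic reduction on $T^d$}

The couplings we need were found without Wilson lines in \cite{EHS,JL}. The comparison with K3 requires the Wilson lines, so we give a direct derivation that includes them. We keep the sixteen Cartan vectors $A^I$ and normalize them as two-derivative fields. In the conventions of \cite{JL}, the action of \cite{BdR} is
\begin{equation}
S'=\frac{2}{\kappa'^2_{10}}\int d^{10}x\sqrt{-G'}e^{-2\Phi'}\Big[R+4(\nabla\Phi')^2-\frac{\hat H^2}{12}-\frac14F^I_{MN}F^{IMN}+\frac{\alpha'}{8}R_{MNAB}(\hat\omega_+)^2\Big], \label{het}
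\end{equation}
where $\kappa'^2_{10}=(2\pi\ell_s')^8g_s'^2/\pi$, $\alpha'=\ell_s'^2$ and
\begin{equation}
\hat H=H'-\frac{\alpha'}4\CS(\hat\omega_+),\qquad H'=dB'-\tfrac12A^I\wedge F^I .
\end{equation}
The omitted four-derivative terms are quartic in $F^I$ and do not contain $H'$.

We take the internal frame $e^a=e^a_m(x)dy^m$, the internal two-form $B_{mn}(x)$ and the Wilson lines $A^I_m(x)$ to be arbitrary. Write $de\,e^{-1}=k-q$, with $k$ symmetric and $q$ antisymmetric. Let $\nabla$ be covariant with respect to $\omega$ and $q$. The Maurer-Cartan equation gives
\begin{equation}
\nabla k=0,\qquad dq+qq=-kk . \label{MC}
\end{equation}
The field strength is $H'=h+j^{ab}e^ae^b$, where $h$ is the spacetime three-form and
\begin{equation}
j^{ab}=\tfrac12e^m_ae^n_b\big[dB_{mn}+\tfrac12(A^I_mdA^I_n-A^I_ndA^I_m)\big].
\end{equation}
With $P=k-j=P_\mu dx^\mu$, the connection is
\begin{equation}
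\hat\omega_+^{\alpha\beta}=\omega^{\alpha\beta}+\tfrac12h_\mu{}^{\alpha\beta}dx^\mu,\qquad
\hat\omega_+^{ab}=(q+j)^{ab},\qquad \hat\omega_+^{a\alpha}=(P^\alpha)^{ab}e^b .
\end{equation}
Its mixed curvature is
\begin{equation}
R^{a}{}_{\alpha}=\big[D_\mu P_\alpha+P_\alpha P_\mu+\tfrac12h_{\mu\alpha\beta}P^\beta\big]^{ab}dx^\mu\wedge e^b, \label{Rmix}
\end{equation}
where $D_\mu P_\alpha=\nabla_\mu P_\alpha+j_\mu P_\alpha+P_\alpha j_\mu$. We write $h\cdot\Theta=\frac1{3!}h^{\mu\nu\rho}\Theta_{\mu\nu\rho}$ and collect the terms linear in $h$.

In the curvature-squared term, $R^{ab}$ does not contain $h$. The contribution of $R^{\alpha\beta}$ is proportional to $R^{\mu\nu\alpha\beta}\nabla_\mu h_{\nu\alpha\beta}$, which vanishes by the cyclic identity. The components (\ref{Rmix}) occur four times in the square, and give
\begin{equation}
\frac{\alpha'}{2}h^{\mu\alpha\beta}\tr\big[P_\beta^T(D_\mu P_\alpha+P_\alpha P_\mu)\big]=\frac{\alpha'}2\,h\cdot\tr\big(P^TDP-PP^TP\big). \label{c1}
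\end{equation}

The kinetic term of $\hat H$ gives $\frac{\alpha'}4H'\cdot\CS(\hat\omega_+)$. By (\ref{even}), $\CS(\hat\omega_+)$ is the sum of the Chern-Simons forms of the two diagonal blocks and of $-2\,\hat\omega_+^{a\alpha}D\hat\omega_{+a\alpha}$. The diagonal blocks are contracted with $h$. The last term contains $h_\mu{}^{\alpha\beta}(P_\alpha^TP_\beta)^{bc}dx^\mu e^be^c$, which is contracted with $j^{bc}e^be^c$. Together they give
\begin{equation}
\frac{\alpha'}4\,h\cdot\big[\CS(\omega)+\CS(q+j)-2\tr(jP^TP)\big]. \label{c2}
\end{equation}

The cubic terms in (\ref{c1}) and (\ref{c2}) add up to a multiple of $\tr(kP^TP)$. This vanishes, because $k$ is symmetric and the two-form $P^TP$ is an antisymmetric matrix. Next, (\ref{MC}) gives $DP=-\nabla j+jk-kj$, which is also antisymmetric. Since $\tr(jjk)=0$, we get $\tr(P^TDP)=-\tr(j\nabla j)$. The sum of (\ref{c1}) and (\ref{c2}) is therefore $\frac{\alpha'}4h\cdot\Theta$ with
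\begin{equation}
\Theta=\CS(\omega)+\CS(q+j)-2\tr(j\nabla j)=\CS(\omega)-\CS(q-j)+2\CS(q),
\end{equation}
where we used (\ref{even}) once more. By (\ref{MC}), $d\CS(q)=\tr k^4=0$. The last term is thus exact on the contractible space of torus metrics, and we absorb it into $B'$.

It remains to identify $q-j$. On $\MR^{d,d+16}$ take the pairing
\[
\langle(w,\lambda,p),(w',\lambda',p')\rangle=p_mw'^m+p'_mw^m-\lambda^I\lambda'^I .
\]
The positive $d$-plane of the torus vacuum \cite{MS} is spanned by the vectors $\mathsf E_n$ with components
\begin{equation}
w^m=\delta^m_n,\qquad \lambda^I=A_n^I,\qquad p_m=g_{mn}-B_{mn}+\tfrac12A^I_mA^I_n .
\end{equation}
They satisfy $\langle\mathsf E_m,\mathsf E_n\rangle=2g_{mn}$ and $\langle\mathsf E_m,d\mathsf E_n\rangle=dg_{mn}-2e^a_me^b_nj^{ab}$. For the orthonormal frame $E_a=e^m_a\mathsf E_m/\sqrt2$ this gives
\begin{equation}
Q'_{ab}\equiv\langle E_a,dE_b\rangle=\big[-(k-q)+k-j\big]_{ab}=(q-j)_{ab}.
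\end{equation}
So $q-j$ is the composite $SO(d)$ connection of the full moduli space. All four-derivative terms linear in $h$ are accounted for by replacing $h$, in the two-derivative action, with
\begin{equation}
\hat h=h-\frac{\alpha'}4\big[\CS(\omega)-\CS(Q')\big],\qquad d\hat h=(2\pi\ell_s')^2Z_4(\omega,Q'). \label{Bianchi}
\end{equation}

\subsection{Comparison under S-duality}

Let $\varphi$ be the reduced heterotic dilaton and $V'$ the reference volume of $T^d$. We treat $\hat h$ as an independent field, and impose (\ref{Bianchi}) with a $(6-d)$-form $C$:
\begin{equation}
S'\supset-\frac{V'}{\kappa'^2_{10}}\int e^{-2\varphi}\,\hat h\wedge*\hat h+T\int C\wedge\Big[Z_4(\omega,Q')-\frac{d\hat h}{(2\pi\ell'_s)^2}\Big],\qquad
T=\frac{2\pi V'}{(2\pi\ell_s')^6g_s'^2}. \label{dualize}
\end{equation}
The constant $T$ is the tension of the NS5-brane wrapped on $T^d$. This brane adds a unit delta function to $Z_4$, so it couples to $C$ with charge $T$. At leading order, the equation of $\hat h$ is the usual duality map $dC=\pm e^{-2\varphi}*\hat h$.

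At first order in $\alpha'$, four-derivative terms that are not linear in $h$ map to terms that are not linear in $dC$. The only four-derivative term linear in $C$ is therefore
\begin{equation}
S'_{\rm dual}=T\int C\wedge Z_4(\omega,Q'). \label{Sdual}
\end{equation}
The duality also involves a Weyl rescaling of the spacetime metric, which leaves $p_1(\omega)$ unchanged.

For $d=3$ the wrapped NS5-brane is the membrane, so $C=A$, $T=T_2$ and $Q'=Q$. Then (\ref{Sdual}) is identical to (\ref{S7}). For $d=4$ it is the type IIA string, so $C=B$, $T=T_1$ and $Q'=\cQ$. Then (\ref{Sdual}) is identical to the linear part of (\ref{S6}). The two sides agree at every smooth point of the moduli space and to all orders in the moduli fields.

The six-dimensional agreement depends on the torsion in (\ref{LMterm}). If the torsion were multiplied by a constant $c$, the middle expression in (\ref{QQ}) would become $\CS(Q)-2c^2\xi^iD\xi^i$. The form $\xi^iD\xi^i$ is not closed. Indeed, at a point where $\xi^i=0$ its derivative is
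\[
\frac1{2\cV}\langle dv^i,db\rangle\wedge\langle dv^i,db\rangle ,
\]
which is generically nonzero. It cannot be absorbed into $B'$, and the duality requires $c^2=1$. In particular, the Levi-Civita coupling $B\wedge X_8(R)$ by itself fails the test once the $B$-field moduli vary.

We can now restore the two vectors studied in \cite{G1}. The actions (\ref{S7}) and (\ref{Sdual}) agree for an arbitrary seven-dimensional metric and three-form, so their circle reductions also agree. Using (\ref{circle}) and (\ref{TW2}), both give
\begin{equation}
S=T_1\int\Big[B\wedge Z_4(\omega,Q)-\frac1{16\pi^2}\Big(2H\wedge u+\bar F\wedge\big[2\tr(\sigma\rho)+F\tr\sigma^2\big]\Big)\Big]. \label{S6RR}
\end{equation}
Here $u$, $\sigma$ and $\rho$ are built from $e^{-2\Phi}G_{\mu\nu}$, with $\Phi$ the ten-dimensional dilaton. On the heterotic side, $F$ and the dual of $\bar F$ are the field strengths of the KK and winding vectors of the fourth circle.

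For constant moduli and dilaton, (\ref{S6RR}) reproduces the five corresponding terms of the six-dimensional action in \cite{G1}, up to the overall orientation sign. It extends that test to all 58 metric moduli of K3, one of which corresponds to the radius of the heterotic circle.

\subsection{The duality determines $X_8$}

We now reverse the argument. The most general Chern-Simons term linear in $A$ at this order can be written as
\begin{equation}
T_2\int A\wedge\big(a_1X_8+a_2\,p_2\big).
\end{equation}
The derivative counting of Subsection 3.1 applies to it, and its integral over K3 is
\begin{equation}
a_1Z_4(\omega,Q)+a_2\big[-48\,p_1(\omega)+\zeta_4\big],\qquad \zeta_4=\int_{K3}p_2(V). \label{general}
\end{equation}
The duality requires (\ref{general}) to equal $Z_4(\omega,Q)$. We allow the two to differ by the derivative of any globally defined covariant three-form, which covers field redefinitions and additional gauge-invariant couplings. Their integrals over closed four-manifolds must still agree. With constant moduli we obtain
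\begin{equation}
\tfrac12a_1-48a_2=\tfrac12 . \label{cond1}
\end{equation}
This is all that a test with frozen moduli can give. For a second condition we need a compact family of smooth K3 surfaces on which $p_1(Q)$ has a nonzero integral.

To construct one, let $U$ be the even unimodular lattice of signature $(1,1)$. In the K3 lattice $U^3\oplus E_8(-1)^2$, choose a primitive vector of norm $4$ in two of the copies of $U$, and one of norm $-12$ in each $E_8(-1)$. They span a primitive sublattice $L$ of signature $(2,2)$ with quadratic form
\begin{equation}
4\big(n_1^2+n_2^2-3n_3^2-3n_4^2\big).
\end{equation}
This lattice has no vector of norm $-2$. By descent modulo 3, it has no nonzero null vector either.

Choose $\kappa\in L^\perp\otimes\MR$ with $\kappa^2>0$, lying in no proper rational subspace. Any lattice vector orthogonal to $\kappa$ belongs to $L$, so no vector of norm $-2$ is orthogonal to $\kappa$. Let $\mathcal D$ be a component of the space of oriented positive two-planes in $L\otimes\MR$. It is a product of two upper half-planes.

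The Torelli theorem and the surjectivity of the period map \cite{BHPV} state the following. A positive two-plane and an orthogonal positive class, with no vector of norm $-2$ orthogonal to both, are the period and the K\"ahler class of a unique marked K3 surface. We thus obtain a holomorphic family of smooth K3 surfaces over $\mathcal D$ with K\"ahler class $\kappa$. By Yau's theorem it is a family of Ricci-flat metrics.

Let $\Gamma\subset O(L)$ be a torsion-free subgroup of finite index that preserves $\mathcal D$ and acts trivially on $L^*/L$. Its elements extend to the K3 lattice by the identity on $L^\perp$, so they fix $\kappa$. By the Torelli theorem they lift uniquely to the family, and they preserve the Ricci-flat metrics. Since $L$ has no null vector, the surface $\Sigma=\Gamma\backslash\mathcal D$ is compact \cite{BHC}. The family descends to $\Sigma$.

Let $\lambda$ be the first Chern class of the line bundle $\mathcal K$ of holomorphic two-forms of the fibres. Its curvature is an invariant K\"ahler form on $\mathcal D$, so $\int_\Sigma\lambda^2>0$. The positive three-plane bundle is $\mathcal K\oplus\MR\kappa$, and so $[p_1(Q)]=\lambda^2$.

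The class of $\zeta_4$ follows from the family index theorem, as in \cite{GK}. We have $c_1(V)=-\lambda$, $\int_{K3}c_2(V)=24$ and $p_2(V)=c_2(V)^2$. The index bundle of $\bar\partial$ is $1+\mathcal K^{-1}$. In degree four the theorem gives
\begin{equation}
\frac{\lambda^2}{2}=\frac1{720}\int_{K3}\big(-c_1^4+4c_1^2c_2+3c_2^2\big)=\frac{96\lambda^2+3[\zeta_4]}{720},
\end{equation}
so $[\zeta_4]=88\lambda^2$. As an independent check of (\ref{Z4}), the same data give
\[
\int_{K3}\big[p_1(V)^2-4p_2(V)\big]=\int_{K3}\big(c_1^4-4c_1^2c_2\big)=-96\lambda^2 ,
\]
in agreement with the pointwise formula.

We now integrate (\ref{general}) over $\Sigma$, regarded as a four-cycle in spacetime. The $p_1(\omega)$ terms already match by (\ref{cond1}). The remaining terms give
\begin{equation}
-\tfrac12a_1+88a_2=-\tfrac12 . \label{cond2}
\end{equation}
Adding (\ref{cond1}) and (\ref{cond2}) gives $40a_2=0$. Hence
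\begin{equation}
a_1=1,\qquad a_2=0 ,
\end{equation}
and the Chern-Simons term must be (\ref{SCS}). The family also shows that the moduli term in (\ref{S7}) cannot be removed by a covariant field redefinition, since $p_1(Q)$ is not exact on $\Sigma$.

\section{Conclusion}

We have reduced the M-theory Chern-Simons term, and its torsionful type IIA completion, on K3 surfaces with spacetime-dependent moduli. The calculation rests on two facts: the connection on self-dual two-forms is pulled back from spacetime, and $X_8$ factorizes as in (\ref{factor}). The resulting four-derivative couplings are (\ref{S7}) and (\ref{S6}). At linear order in the form field they agree with the heterotic string on $T^3$ and $T^4$, with all 57 and all 80 moduli. With the closed form of the circle reduction, the agreement extends to two RR vectors together with 58 moduli. Unlike the tests with frozen moduli, this comparison is sensitive to $\tr R^4$, and it determines $X_8$ completely.

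Our results do not cover the remaining 22 vectors or the parity-even four-derivative terms. They also take the coupling (\ref{LMterm}) as input for the dependence on the $B$-field moduli. In eleven dimensions, that dependence and the parity-odd couplings of the remaining vectors come from terms at least cubic in the three-form, which are now available \cite{BG}. It would be interesting to reduce those terms on a K3 family and recover the $\xi^iD\xi^i$ term of (\ref{QQ}) directly from M-theory.

\end{document}
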